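\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}

\title{The Glasner property for groups of toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C85, 37B05, 11J71, 11J87}
\keywords{Glasner property, toral automorphisms, Cartan actions, Subspace Theorem}

\begin{abstract}
A group $\Gamma\subset GL_d(\Z)$ has the Glasner property if every infinite subset of $\T^d$ has arbitrarily dense images under $\Gamma$. We determine all such groups, leaving aside only those which are virtually $\Z^2$. In particular, every Cartan action on a torus of dimension at least four has the Glasner property.
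\end{abstract}
\maketitle

\section{Introduction and backgrounds}

\subsection{Backgrounds}
Glasner \cite{G79} proved that every infinite subset of the circle has arbitrarily dense integer dilates. Berend and Peres \cite{BP93} and Alon and Peres \cite{AP92} proved versions for large finite sets. We study the same phenomenon for automorphisms of $\T^d$.

\begin{defn}
A group $\Gamma\subset GL_d(\Z)$ is \emph{Glasner} if for every $\epsilon>0$ and every infinite $S\subset\T^d$ there is $g\in\Gamma$ such that $gS$ is $\epsilon$-dense. It is \emph{uniformly Glasner} if for every $\epsilon>0$ there is $N$ such that this holds whenever $\#S\geq N$.
\end{defn}

Dong \cite{D19} proved that $SL_d(\Z)$, $d\geq2$, is Glasner. Bulinski and Fish \cite{BF1} treated irreducible groups generated by finitely many unipotent matrices. In \cite{BF2} they asked whether generation by unipotents can be weakened to connectedness of the Zariski closure. A general criterion, with applications to linear actions on tori, was recently given by Fish and Sanadhya \cite{FS26}.

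If $\Gamma$ is Glasner, then all its proper closed invariant sets are finite. For abelian groups, this weaker property was characterised in \cite{B83}. We call $\Gamma$ \emph{strongly irreducible} if all its subgroups of finite index act irreducibly on $\Q^d$.

\begin{thm}[Berend]
Let $\Gamma\subset GL_d(\Z)$ be abelian. All proper closed invariant subsets of $\T^d$ are finite if and only if the following condition holds.
\begin{itemize}
\item[(B)] The group $\Gamma$ is strongly irreducible, it is not virtually cyclic, and no non-zero vector of $\R^d$ has a bounded $\Gamma$-orbit.
\end{itemize}
\end{thm}

The basic examples are the Cartan actions, given by the finite index subgroups of the unit group of a totally real field of degree $d\geq3$. Berend's theorem says that the union of all the images $gS$ is dense. The Glasner property asks for a single $g$, and so it involves the diagonal action on high powers of $\T^d$. Lindenstrauss and Wang \cite{LW12} classified the orbit closures in the square of a Cartan action of rank at least three. In higher powers one cannot expect orbit closures to be homogeneous; compare the examples of Maucourant \cite{M10}.

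\subsection{Main results in this paper}
Dong \cite{D19} showed that no $\Z$-action on a torus is Glasner, and he drew attention to Cartan actions. We consider the general question.

\begin{ques}
Which subgroups of $GL_d(\Z)$ are Glasner? Are Cartan actions Glasner?
\end{ques}

\begin{thm}\label{MAIN}
Let $\Gamma\subset GL_d(\Z)$ be a group which is not virtually $\Z^2$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is uniformly Glasner.
\item $\Gamma$ is Glasner.
\item Every proper closed $\Gamma$-invariant subset of $\T^d$ is finite.
\item $\Gamma$ satisfies \textup{(B)}.
\end{enumerate}
\end{thm}

Most of the work concerns abelian groups. It rests on the following result about powers of the torus. The required rank does not grow with the power.

\begin{thm}\label{POWERS}
Let $\alpha$ be a faithful action of $\Z^r$, $r\geq3$, by automorphisms of $X=\T^d$, satisfying \textup{(B)}. Let $M\geq1$, and let $A\neq X^M$ be a closed subset of $X^M$ invariant under the diagonal action. Then there are non-zero equivariant homomorphisms $\pi_1,\dots,\pi_k:X^M\to X$ and constants $c,R_0>0$ such that
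\[
\min_{i\leq k}\ \min_{|n|\leq R}\|\pi_i(\alpha^nx)\|\leq e^{-cR}
\qquad\text{for all }x\in A\text{ and }R\geq R_0 .
\]
\end{thm}

\begin{rem}
We do not know whether a $\Z^2$-action satisfying \textup{(B)} is Glasner. Thus Cartan actions are settled for $d\geq4$, but not for $d=3$. The analogous question for $\times2,\times3$ on the circle is also open, see \cite{FS26,S26}. Our proof needs hyperplanes in $\R^r$ to have dimension at least two.
\end{rem}

\begin{rem}
For groups which are not virtually abelian, Theorem \ref{MAIN} is a short deduction from a theorem of He and de Saxc\'e \cite{HS}, and it overlaps with the works cited above. The Zariski closure is allowed to have compact factors and an infinite centre.
\end{rem}

\begin{rem}
Several ideas in the abelian case come from earlier work. Kadyrov \cite{K26} counts the polytopes of times at which an orbit on the circle is close to zero, using the methods of the Subspace Theorem and an affine rank argument. Lemma \ref{COUNT} is a qualitative number field analogue of his count. Spare rank is used to keep a limit point away from exceptional subtori in \cite{LW12} and \cite{Y20}. The passage from positive dimension to density through a second moment goes back to \cite{AP92}, Host \cite{H95}, and Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV}.
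\end{rem}

If a number field has positive unit rank and is not a CM field, then its proper subfields have smaller unit rank. Together with Dirichlet's unit theorem, this gives the following case of Theorem \ref{MAIN}.

\begin{cor}
Let $K$ be a number field of unit rank at least three which is not a CM field. For every $\epsilon>0$ there is $N$ such that any $N$ distinct points of $(K\otimes\R)/\mathcal O_K$ become $\epsilon$-dense after multiplication by a suitable unit.
\end{cor}

\section{Notations}\label{NOT}

We write $e(t)=e^{2\pi it}$, and $\|x\|$ for the distance from $x$ to $0$ in a torus. A set is $\epsilon$-dense if the open $\epsilon$-balls around its points cover the torus. The remaining conventions apply in Sections \ref{OBST}--\ref{ABEL}, where $\alpha$ is as in Theorem \ref{POWERS}.

\begin{itemize}
\item The matrices $\alpha^n$ generate a number field $K$ of degree $d$, and so does every subgroup of finite index. Thus $X=K_\R/\mathfrak a$, where $K_\R=K\otimes\R$ and $\mathfrak a\subset\mathcal O_K$ is a lattice, and $\alpha^n$ is multiplication by a unit $\theta(n)$. For an embedding $\sigma:K\to\C$ put $\theta_\sigma=\sigma\circ\theta$. It suffices to prove our results for a subgroup of finite index. So we assume that the numbers $\theta_\sigma(n)$, for all $\sigma$ and $n$, generate a torsion-free group.

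\item The functions $\chi_\sigma=\log|\theta_\sigma|$ extend to linear forms on the Euclidean space $\R^r$. They are non-zero by (B), and they span the dual space by Dirichlet's theorem. The normalised forms $\chi=\chi_\sigma/|\chi_\sigma|$ are called \emph{directions}. We write $\sigma\in\chi$ if $\chi_\sigma$ has direction $\chi$. Let $u_\chi$ be the unit vector with $\chi(u_\chi)=1$. Fix $\kappa\in(0,1)$ with $\chi'(u_\chi)\leq1-\kappa$ for all distinct directions $\chi,\chi'$.

\item Put $\Gamma_\chi=\Z^r\cap\ker\chi$ if $\ker\chi$ is a rational hyperplane, and $\Gamma_\chi=\Z^r$ otherwise. Put
\[
\Sigma_\chi=\{n\in\Gamma_\chi:|\chi(n)|\leq\sqrt r\}.
\]
Fix $C_0\geq\sqrt r$ such that, for each $\chi$, every point of $\ker\chi$ is within $C_0$ of $\Sigma_\chi$.

\item The letter $Y$ denotes a non-trivial torus $V/\Lambda$, where $V=K_\R^M$ and $\Lambda\subset K^M$ is an $\alpha$-invariant lattice. The quotient of $Y$ by a proper invariant subtorus is of the same kind. We enumerate the non-zero equivariant homomorphisms $Y\to X$ as $\pi_1,\pi_2,\dots$.

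\item A vector $v\in V$ has components $v_\sigma\in\C^M$. Put $|v|=\max_\sigma|v_\sigma|$ and
\[
V_\chi=\{v:v_\sigma=0\text{ for }\sigma\notin\chi\},\qquad
h_\chi(v)=\min_{\sigma\in\chi}\frac{-\log|v_\sigma|}{|\chi_\sigma|}\in(-\infty,\infty].
\]
Then $V=\bigoplus_\chi V_\chi$ and $h_\chi(\alpha^nv)=h_\chi(v)-\chi(n)$.
\end{itemize}

We use two classical theorems. The first is Baker's theorem \cite[Theorem 3.1]{Ba}. It gives a constant $C$ such that, if $\beta=\theta_\sigma(n)$ or $\beta=\theta_\sigma(n)/\theta_{\sigma'}(n)$, then
\begin{equation}\label{baker}
\beta=1\quad\text{or}\quad|\beta-1|\geq(2+|n|)^{-C}.
\end{equation}
The second is Schmidt's Subspace Theorem \cite[Section 7.2]{BG}, in the following form. For $n=1$ it follows from the product formula.

\begin{thm}[Schmidt]\label{SUB}
For each $\sigma$, let $L_{\sigma,1},\dots,L_{\sigma,n}$ be independent linear forms on $K^n$, the same for complex conjugate embeddings. Let $R_\nu\to\infty$, and let $u_\nu\in\mathcal O_K^n$ satisfy $|u_\nu|\leq e^{O(R_\nu)}$. Suppose that each proper subspace of $K^n$ contains $u_\nu$ for only finitely many $\nu$. Then
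\[
\prod_\sigma\prod_{j=1}^n|\sigma(L_{\sigma,j}(u_\nu))|\geq e^{-o(R_\nu)}.
\]
\end{thm}

\section{Obstacles and tame points}\label{OBST}

\begin{defn}
An \emph{obstacle} of $z\in X$ is a lift $w\in K_\R$ of $z$. Its \emph{size} is $\ell(w)=-\log\Nm(w)$, where $\Nm(w)=\prod_\sigma|w_\sigma|$. Its \emph{region} is the convex set
\[
P(w)=\{t\in\R^r:e^{\chi_\sigma(t)}|w_\sigma|<1\text{ for all }\sigma\}.
\]
Let $\delta(z)\in[0,\infty]$ be the supremum of $0$ and the sizes of the obstacles with $|w|<1$.
\end{defn}

When we say that an obstacle meets a set, or is near it, we refer to its region. For $t\in P(w)$, the numbers $-\chi_\sigma(t)-\log|w_\sigma|$ are positive and have sum $\ell(w)$. Since the $\chi_\sigma$ span the dual space,
\begin{equation}\label{diam}
\operatorname{diam}P(w)\ll\ell(w).
\end{equation}
The function $\delta$ is lower semicontinuous, and $\delta(\alpha^nz)$ is the supremum of $0$ and the sizes of the obstacles of $z$ containing $n$.

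A ball of radius $R$ has room for about $\eta^{-r}$ regions of diameter $\eta R$. In fact there are far fewer.

\begin{lma}\label{COUNT}
Let $0<\eta<1$, and let $R$ be large in terms of $\eta$. For every $z\in X$, a ball of radius $R$ meets $O(\eta^{-3/2})$ obstacles of $z$ of size at least $\eta R$. The implied constant depends only on $\alpha$.
\end{lma}

\begin{proof}
Suppose that there are $N\geq2$ such obstacles $w_1,\dots,w_N$ along a sequence $R\to\infty$, with $z$ and the ball varying. We must bound $N$. Replacing $z$ by some $\alpha^nz$, assume that the centre of the ball is within $\sqrt r$ of $0$.

Choose $t_i\in P(w_i)$ in the ball. Interpolating between $-\chi_\sigma(t_i)$ and $\log|w_{i,\sigma}|$, and passing to a subsequence, we find fixed numbers $a_{i,\sigma}$ with
\[
|w_{i,\sigma}|\leq e^{(a_{i,\sigma}+o(1))R},\qquad
|a_{i,\sigma}|\leq C_1,\qquad \sum_\sigma a_{i,\sigma}=-\eta .
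\]
They agree for conjugate embeddings, and $C_1$ depends only on $\alpha$.

The vector $(w_i-w_1)_{i\leq N}$ lies in $\mathcal O_K^N$. Let $U\subset K^N$ be a subspace of least dimension containing infinitely many terms of this sequence, and keep only these terms. The coordinate functions $f_1,\dots,f_N$ are distinct on $U$. For a set $I$ of indices, let $n(I)$ be the dimension of the span of the $f_i-f_j$, $i,j\in I$, in $U^*$.

Fix $I$ with $\#I\geq2$. For each $\sigma$, list $I$ as $i_1(\sigma),i_2(\sigma),\dots$ in increasing order of $a_{i,\sigma}$, in the same way for conjugate embeddings. Let $J_k(\sigma)$ consist of the first $k$ indices. The forms $f_{i_k}-f_{i_1}$ for which $n(J_k)>n(J_{k-1})$ are a basis of the above span. The value of such a form has $\sigma$-modulus at most $e^{(a_{i_k,\sigma}+o(1))R}$. Theorem \ref{SUB} therefore gives
\begin{equation}\label{greedy}
\sum_\sigma\sum_{k\geq2}\big(n(J_k(\sigma))-n(J_{k-1}(\sigma))\big)\,a_{i_k(\sigma),\sigma}\geq0 .
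\end{equation}

First choose $I$ with $\#I-1=n(I)=n(\{1,\dots,N\})$. The left side of \eqref{greedy} equals $-\eta\#I-\sum_\sigma a_{i_1(\sigma),\sigma}$. Hence
\begin{equation}\label{rank}
n(\{1,\dots,N\})\leq dC_1/\eta .
\end{equation}

Next choose $I$, with $\#I\geq2$, to maximise $\#I/n(I)^{3/2}$. Write $m=\#I$ and $n=n(I)$, and suppose that $m\geq2dn$. Let $I'$ be obtained from $I$ by deleting all the indices $i_1(\sigma)$. Then $\#I'\geq m(1-\frac1{2n})$. We claim that
\begin{equation}\label{dom}
\frac{n(J_k(\sigma))}{n}\geq\frac{\#(J_k(\sigma)\cap I')}{\#I'}\qquad\text{for all }k,\sigma .
\end{equation}
This is clear if $k=1$, or if the left side $u$ equals $1$. Otherwise $u\leq1-1/n$. Maximality gives $k/m\leq u^{3/2}\leq u(1-\frac1{2n})$, and \eqref{dom} follows.

By \eqref{dom} and summation by parts, the left side of \eqref{greedy} is at most
\[
\frac n{\#I'}\sum_{i\in I'}\sum_\sigma a_{i,\sigma}=-n\eta<0 .
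\]
This contradiction shows that $m<2dn$. By maximality, $N\leq2d\,n(\{1,\dots,N\})^{3/2}$. Now apply \eqref{rank}.
\end{proof}

Since $3/2<r-1$, small obstacles cannot cover a hyperplane, and we can avoid them one scale at a time. For $y\in Y$ write $\delta_i(y)=\delta(\pi_iy)$. With constants $T_j$ to be chosen in the next lemma, define the closed sets
\[
\cG_k(R)=\{y\in Y:\delta_i(\alpha^my)\leq T_j+|m|/j\text{ for all }i\leq j\leq k,\ |m|\leq R\}.
\]

\begin{lma}\label{DESCENT}
There are positive constants $T_k,\eta_k,R_k$, $k\geq1$, depending only on $Y$, with the following property. Let $Q\subset\R^r$ be an $(r-1)$-dimensional cube of side $R\geq R_k$. Let $y,y'\in Y$ satisfy
\begin{equation}\label{hyp}
\delta_i(\alpha^ny),\ \delta_i(\alpha^ny')<\eta_kR\qquad(i\leq k,\ \operatorname{dist}(n,Q)\leq2R).
\end{equation}
Then there are at least $R^{r-1-1/k}$ points $n\in\Z^r$ within $C_0$ of $Q$ such that $\alpha^ny,\alpha^ny'\in\cG_k(R)$. If $Q\subset\ker\chi$, they can be taken in $\Sigma_\chi$.
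\end{lma}

\begin{proof}
We consider only obstacles which contain a lattice point within $2R$ of $Q$. The $\eta_j$ will decrease, with $\eta_j\leq1/j$. Call a subcube $Q'$ of side $\rho$ \emph{$j$-clear} if every obstacle of $\pi_iy$ or $\pi_iy'$, $i\leq j$, of size $\ell\geq\eta_j\rho$ has distance at least $j\ell$ from $Q'$. The cube $Q$ is $k$-clear by \eqref{hyp}. A $j$-clear cube is also $j'$-clear for $j'\leq j$.

Divide a $j$-clear cube of side $\rho$ into $B^{r-1}$ equal cubes. One of them can fail to be $j$-clear only because of an obstacle with $\eta_j\rho/B\leq\ell<\eta_j\rho$ at distance less than $j\ell$. Group these obstacles according to the dyadic number $u$ with $u\rho\leq\ell<2u\rho$. For large $\rho$, Lemma \ref{COUNT} shows that each group has $O_j(u^{-3/2})$ members. By \eqref{diam} and $r\geq3$, each member spoils a proportion $O_j((u+1/B)^2)$ of the small cubes. The total proportion spoiled is
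\begin{equation}\label{loss}
O_j\big(\eta_j^{1/2}+\eta_j^{-3/2}B^{-1/2}\big).
\end{equation}
Choose $\eta_j$, and then $B=B_j\geq4^j$, to make this at most $1/2$. The estimate is valid for $\rho\geq\rho_j$, where we take the $\rho_j$ increasing and $\rho_j\geq B_j$.

Let $R\geq\rho_k$. Starting from $Q$, subdivide repeatedly and keep the clear cubes. At side $\rho$, use the largest $j\leq k$ with $\rho\geq\rho_j$. Stop when the side is less than $\rho_1$; it is then still at least $1$. There are at most $\log R/\log B_k+O_k(1)$ steps. So the number of final cubes is $\gg_kR^{r-1-1/(2k)}$.

Let $t$ be the centre of a final cube, and let $i\leq j\leq k$. The first cube of side less than $\rho_j$ in the chain leading to $t$ is $j$-clear. Therefore
\[
\delta_i(\alpha^{n'}y),\ \delta_i(\alpha^{n'}y')\leq\rho_j+|n'-t|/j
\]
for all $n'$ within $2R$ of $Q$. Put $T_j=\rho_j+C_0$. Then every lattice point $n$ within $C_0$ of $t$ has the required property. Each $n$ arises from a bounded number of cubes, so the count follows if $R_k$ is large.
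\end{proof}

\begin{defn}
A set $C\subset Y$ is \emph{tame} if, for every $i$,
\[
\sup\{\delta_i(\alpha^my):y\in C,\ |m|\leq R\}=o(R)\qquad(R\to\infty).
\]
A point $y$ is tame if $\{y\}$ is tame. We put $\cG=\bigcap_{k,R}\cG_k(R)$.
\end{defn}

The set $\cG$ is compact and tame. If $y_\nu\in\cG_{k_\nu}(R_\nu)$ with $k_\nu,R_\nu\to\infty$, then all limit points of $(y_\nu)$ lie in $\cG$. If $y,y'$ range over a tame set and $Q$ is within $O(R)$ of the origin, then \eqref{hyp} holds for all large $R$.

If $y$ is tame, then $\pi_1y$ is not a torsion point, since $\delta(0)=\infty$ and the non-zero multiples of $\pi_1$ are among the $\pi_i$. Hence the points $\alpha^ny$ are distinct.

\section{Sections of tame sets}

We now magnify a tame set in one direction, while the other directions stay exponentially small.

\begin{defn}
A finite set $E\subset V_\chi$ is a \emph{$\chi$-section} of $C\subset Y$ if there are $R_\nu\to\infty$, lattice points $n_\nu=O(R_\nu)$, points $x_\nu\in Y$, and, for each $v\in E$, vectors $v_\nu\in V$ such that:
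\begin{itemize}
\item $x_\nu+v_\nu\in\alpha^{n_\nu}C$;
\item the $V_\chi$-component of $v_\nu$ tends to $v$, and its other components are $O(e^{-R_\nu})$.
\end{itemize}
A \emph{large family} is a sequence of $1$-separated $\chi$-sections $E_T$, indexed by numbers $T\to\infty$, such that $\operatorname{diam}E_T\leq T$ and $\#E_T\geq T^c$. Here $\chi$ and $c>0$ are fixed.
\end{defn}

Subsets of sections are sections, and so are their images under any $\alpha^n$. Let $S_\chi$ be the closure of $\{\alpha^n|_{V_\chi}:n\in\Sigma_\chi\}$. It is a compact subset of $GL(V_\chi)$.

\begin{lma}\label{TRANSFER}
Let $A\subset Y$ be closed and invariant, and let $E$ be a $\chi$-section of a tame set $C\subset A$. For any $v,v'\in E$ there are $y\in\cG$ and $s\in S_\chi$ such that
\[
y+s(E-v)\subset A,\qquad y+s(v'-v)\in\cG .
\]
\end{lma}

\begin{proof}
Apply Lemma \ref{DESCENT} to $x_\nu+v_\nu$ and $x_\nu+v'_\nu$, and to a cube in $\ker\chi$ centred at $0$ of side $\kappa'R_\nu$. Here $\kappa'>0$ is small and fixed. By tameness, \eqref{hyp} holds with $k=k_\nu$ tending slowly to infinity. We get $m_\nu\in\Sigma_\chi$ which moves both points into $\cG_{k_\nu}(\kappa'R_\nu)$. As $\kappa'$ is small, the components outside $V_\chi$ still tend to zero after applying $\alpha^{m_\nu}$. Pass to a subsequence along which $\alpha^{m_\nu}(x_\nu+v_\nu)\to y$ and $\alpha^{m_\nu}|_{V_\chi}\to s$.
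\end{proof}

\begin{lma}\label{SECTIONS}
An infinite set $C\subset Y$ has a section with two elements. A set $C\subset Y$ of positive upper box dimension has a large family of sections.
\end{lma}

\begin{proof}
If $C$ is infinite, choose $y_\nu,y_\nu+w_\nu\in C$ with $0\neq w_\nu\to0$. We may assume that $R_\nu=\min_\chi h_\chi(w_\nu)$ is attained at a fixed $\chi$. Let $n_\nu$ be a lattice point nearest to $R_\nu u_\chi$. Then $h_\chi(\alpha^{n_\nu}w_\nu)=O(1)$, while $h_{\chi'}(\alpha^{n_\nu}w_\nu)\geq\kappa R_\nu-O(1)$ for $\chi'\neq\chi$. A subsequence gives a section $\{0,v\}$ with $v\neq0$.

Suppose now that $C$ has no large family. A \emph{box of type $(R_\chi)_\chi$} is a translate in $Y$ of $\{w:h_\chi(w)\geq R_\chi\text{ for all }\chi\}$. Fix $\epsilon>0$, and let $D$ be large. Consider a box whose smallest parameter $R=R_\chi$ is large in terms of $D$. We claim that the points of $C$ in it can be covered by at most $e^{\epsilon D}$ boxes in which $R_\chi$ is replaced by $R+D$.

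Let $x$ be the centre. Among the points $x+w\in C$ in the box, take a maximal collection with $h_\chi(w-w')<R+D$ for all distinct members. Translating $x$ by the $V_\chi$-components of these $w$ gives the centres of a cover. Suppose that the collection can have more than $e^{\epsilon D}$ members for arbitrarily large $R$. Apply $\alpha^n$, with $n$ nearest to $Ru_\chi$, and pass to a limit. We obtain a section of diameter $O(1)$ with more than $e^{\epsilon D}$ elements, in which $h_\chi(v-v')\leq D+O(1)$ for $v\neq v'$. A suitable image of it is $1$-separated and has diameter $e^{O(D)}$. For large $D$ this is impossible, which proves the claim.

Apply the claim to the directions in cyclic order. It follows that $C$ is covered by $O_\epsilon(e^{\epsilon dR})$ boxes of type $(R,\dots,R)$. These have diameter $O(e^{-c'R})$, where $c'=\min|\chi_\sigma|$. As $\epsilon$ is arbitrary, $C$ has upper box dimension zero.
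\end{proof}

\begin{lma}\label{LARGE}
If a closed invariant set $A\subset Y$ meets $\cG$, then some tame subset of $A$ has a large family of sections.
\end{lma}

\begin{proof}
Given $y,y'\in A\cap\cG$ and a direction $\chi$, we first construct a tame set. For each $k$, apply Lemma \ref{DESCENT} to a cube in $\ker\chi$ centred at $0$, of sufficiently large side $L_k\geq k$. This gives a set $\mathcal N_k\subset\Sigma_\chi$ of at least $L_k$ points, each of norm at most $rL_k$. Put
\[
C=\{\alpha^ny,\ \alpha^ny':n\in\mathcal N_k,\ k\geq1\}\subset A .
\]
For $i\leq j$ and $x\in C$ we have $\delta_i(\alpha^mx)\leq O_j(1)+(r+1)|m|/j$. Indeed, if $k\geq j$ and $|m|\leq L_k$, use $x\in\cG_k(L_k)$. In the other cases $|n|\leq r|m|+O_j(1)$, and we use $y,y'\in\cG$. Thus $C$ is tame.

First take $y=y'$. Then $C$ is infinite. Lemmas \ref{SECTIONS} and \ref{TRANSFER} give a direction $\chi$ and new points $y,y+v\in A\cap\cG$ with $0\neq v\in V_\chi$.

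Repeat the construction with these points and this direction. The vectors $\alpha^nv$, $n\in\mathcal N_k$, lie in a fixed bounded subset of $V$. By \eqref{baker} they are $L_k^{-O(1)}$-separated, and there are at least $L_k$ of them. Their images in $Y$ belong to $C-C$. So $C-C$ has positive upper box dimension, and hence so does $C$. Apply Lemma \ref{SECTIONS}.
\end{proof}

\section{From sections to subtori}

We want to spread out a large section while keeping its base point near $\cG$. Lemma \ref{DESCENT} loses a small power of the number of available times, so we need equidistribution with a power saving. We obtain it along a well chosen arithmetic progression.

\begin{lma}\label{VDC}
Given $q$ and $C$, there is $a>0$ with the following property. For every $b\geq a$ there is $c>0$ such that
\[
\Big|\frac1N\sum_{j=1}^Ne(g(j/N))\Big|\leq N^{-c}
\]
for all large $N$ and all real-valued functions $g(t)=\sum_{i=1}^qc_ie^{z_it}$ satisfying
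\[
N^{-C}\leq|z_i|\leq1,\qquad|z_i-z_{i'}|\geq N^{-C}\ \ (i\neq i'),\qquad N^a\leq\max|c_i|\leq N^b .
\]
\end{lma}

\begin{proof}
Let $h$ be a real solution of $\prod_i(\frac d{dt}-z_i)h=0$, and put $\|h\|_\infty=\max_{[-1,2]}|h|$. By compactness, $\|h\|_\infty\asymp\max_{l<q}|h^{(l)}(t)|$, uniformly for $t\in[-1,2]$ and $|z_i|\leq1$. In particular $\|h'\|_\infty\ll\|h\|_\infty$. Moreover, $[-1,2]$ splits into $O(1)$ intervals on each of which some $|h^{(l)}|$, $l<q$, is $\gg\|h\|_\infty$. For $h\neq0$, the usual sublevel set estimate then gives
\begin{equation}\label{sublevel}
\#\{1\leq j\leq N:|h(j/N)|\leq\epsilon\|h\|_\infty\}\ll N(\epsilon+1/N)^{1/q}.
\end{equation}

Put $A_k=\|g^{(k)}\|_\infty$, so that $A_k\ll N^b$. Inverting a Vandermonde matrix gives an integer $C'=C'(q,C)$ such that $A_0\geq N^{a-C'}$ and $A_{k+1}\geq N^{-C'}A_k$ for large $N$. Take $a=(C'+3)^2$. Let $k\geq1$ be the least integer with $A_k\leq N^{k-1}$. Then $C'+3\leq k\leq b+3$. By minimality,
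\[
N\leq N^{k-2-C'}\leq A_k\leq N^{k-1}.
\]
Put $f(x)=g(x/N)$, $\lambda=A_kN^{-k}$ and $p=k-1$. Define $H$ by $H^p\lambda=N^{-1/2}$. Then $N^{1/(2p)}\leq H\leq N^{1-1/(2p)}$.

Applying van der Corput's inequality $p$ times gives
\[
\Big|\frac1N\sum_{j\leq N}e(f(j))\Big|^{2^p}\ll\frac HN+\frac1{H^p}\sum_{|h_1|,\dots,|h_p|\leq H}\Big|\frac1N\sum_{j\leq N}e(F(j))\Big|,
\]
where $F=\Delta_{h_1}\cdots\Delta_{h_p}f$ is the iterated difference. We have
\[
F'(j)=h_1\cdots h_p\big(f^{(k)}(j)+O(\lambda H/N)\big),\qquad F''=O(N^{-3/2}).
\]
Put $\gamma=1/(12k)$. By \eqref{sublevel}, all but a proportion $O(N^{-\gamma/q})$ of the tuples $(h_1,\dots,h_p,j)$ satisfy $\min|h_i|\geq HN^{-\gamma}$ and $|f^{(k)}(j)|\geq\lambda N^{-\gamma}$. For these tuples,
\[
N^{-7/12}\ll|F'(j)|\ll N^{-1/2}.
\]
For $1\leq l\leq N^{2/3}$ we have $F(j+l)=F(j)+lF'(j)+O(N^{-1/6})$. Summing a geometric series, the average of $e(F(j+l))$ over these $l$ is $O(N^{-1/12})$. Inserting this additional average changes the average over $j$ by $O(N^{-1/3})$. The lemma follows.
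\end{proof}

Fix a direction $\chi$. Let $\Psi$ be the set of distinct restrictions to $\Gamma_\chi$ of the characters $\theta_\sigma$, $\sigma\in\chi$.

\begin{lma}\label{PROG}
For $0<\tau<1$ there are $c,C>0$ with the following property. For every large $T$ there are $m\in\Gamma_\chi$ and $N\geq1$ such that $N|m|\leq T^C$, $N|\chi(m)|\leq C$, and
\[
\Big|\frac1N\sum_{j=1}^Ne(\phi(jm))\Big|\leq T^{-c}
\]
for every real-valued $\phi=\sum_{\psi\in\Psi}c_\psi\psi$ with $T^\tau\leq\max|c_\psi|\leq T^2$.
\end{lma}

\begin{proof}
Let $q=\#\Psi$, let $U$ be a large integer, and put $L=U^{2q+1}$. There are $\gg L^{r-1}$ points $n\in\Sigma_\chi$ with $|n|\leq L$. Their vectors $(\psi(n))_\psi$ lie in a fixed compact subset of $(\C^*)^q$. So $\gg UL^{r-2}$ of these vectors lie in one set whose diameter is a small constant times $1/U$.

By the torsion-freeness assumption, the kernels of the characters $\psi$ and $\psi/\psi'$, $\psi\neq\psi'$, have infinite index in $\Gamma_\chi$. A coset of such a kernel contains $O(L^{r-2})$ of our points. Indeed, the kernel either has rank at most $r-2$, or spans a hyperplane different from $\ker\chi$.

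Taking a difference of two suitable points, we find $m\in\Gamma_\chi$ with $|m|\leq2L$ and $\psi(m)=e^{\epsilon_\psi}$, where the $\epsilon_\psi$ are distinct, non-zero, and of modulus at most $1/U$. By \eqref{baker}, these numbers and their differences have modulus at least $U^{-C_2}$, for a constant $C_2$.

Put $N=\lfloor1/\max|\epsilon_\psi|\rfloor$, so that $U\leq N\leq U^{C_2}$ and $N|\chi(m)|\ll1$. Then $\phi(jm)=g(j/N)$, where $g(t)=\sum c_\psi e^{N\epsilon_\psi t}$ is real-valued. Let $a=a(q,C_2)$ be given by Lemma \ref{VDC}, and take $U=\lfloor T^{\tau/(aC_2)}\rfloor$. Then $N^a\leq T^\tau$, and $T^2\leq N^b$ for some $b=b(\tau)$. Lemma \ref{VDC} applies.
\end{proof}

\begin{lma}\label{COSET}
If a closed invariant set $A\subset Y$ meets $\cG$, then $y+L\subset A$ for some $y\in\cG$ and some non-trivial invariant subtorus $L$.
\end{lma}

\begin{proof}
\emph{Step 1: choosing the sections.} By Lemma \ref{LARGE}, some tame subset of $A$ has a large family of $\chi$-sections. Consider the $\Gamma_\chi$-invariant subspaces $W\subset V_\chi$ for which this tame set has a large family with $E_T-E_T$ within $o(1)$ of $W$. Choose $W$ of least dimension and a corresponding family, with $\#E_T\geq T^c$. We may assume $c<1$. Clearly $W\neq0$. Let $L$ be the closure of the image of $W$ in $Y$.

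Let $\xi$ be an element of the dual lattice whose character is non-trivial on $L$. For $v\in V_\chi$ and $n\in\Gamma_\chi$ write
\[
\langle\xi,\alpha^nv\rangle=\sum_{\psi\in\Psi}c_\psi(v)\psi(n),\qquad\Phi(v)=(c_\psi(v))_\psi .
\]
Then $W'=W\cap\ker\Phi$ is a proper $\Gamma_\chi$-invariant subspace of $W$. Put $\tau=c/(4\dim V)$. We claim that, for large $T$,
\begin{equation}\label{noncon}
\#\{v\in E_T:|\Phi(v-v')|\leq T^\tau\}\leq T^{c/2}\qquad\text{for all }v'\in E_T .
\end{equation}
The set in question lies within $O(T^\tau)$ of $v'+W'$. Divide $V_\chi/W'$ into cubes of side $1/\log T$. If \eqref{noncon} failed for arbitrarily large $T$, then at least $T^{c/4-o(1)}$ points of $E_T$ would project into one cube. They would form a large family for $W'$, contrary to the choice of $W$.

\emph{Step 2: spreading them out.} Choose $v_T\in E_T$. Lemma \ref{TRANSFER} gives $y_T\in\cG$ and $s_T\in S_\chi$ such that $y_T+F_T\subset A$, where $F_T=s_T(E_T-v_T)$. The map $s_T$ preserves $W$ and changes $|\Phi|$ by a bounded factor. Let $\nu_n$ be the image in $Y$ of the uniform measure on $\alpha^nF_T$. Then
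\[
|\hat\nu_n(\xi)|^2=\frac1{(\#F_T)^2}\sum_{v,v'\in F_T}e(\langle\xi,\alpha^n(v-v')\rangle).
\]
Take $m$, $N$ and $C$ from Lemma \ref{PROG}, applied with $\tau/2$. By that lemma and \eqref{noncon}, there is $c'>0$ such that
\[
\frac1N\sum_{j=1}^N|\hat\nu_{n+jm}(\xi)|^2\ll T^{-c'}
\]
uniformly for $n\in\Gamma_\chi$ with $|\chi(n)|\leq\sqrt r+C$. Put $R=T^C$, and sum over all such $n$ with $|n|\leq(r+1)R$. We obtain
\begin{equation}\label{mean}
\sum_{n\in\Sigma_\chi,\ |n|\leq rR}|\hat\nu_n(\xi)|^2\ll R^{r-1}T^{-c'} .
\end{equation}

Fix $k>C/c'$, a number $\epsilon>0$, and finitely many such $\xi$. For large $T$, Lemma \ref{DESCENT} gives at least $R^{r-1}T^{-C/k}$ points $n\in\Sigma_\chi$ with $|n|\leq rR$ and $\alpha^ny_T\in\cG_k(R)$. By \eqref{mean}, one of them has $|\hat\nu_n(\xi)|<\epsilon$ for all the chosen $\xi$. Also, $\nu_n$ is supported within $o(1)$ of $L$.

By a diagonal argument, we find a sequence along which $\alpha^ny_T\to y\in\cG$ and $\nu_n$ tends to the Haar measure of $L$. Since $A$ is closed and invariant, $y+L\subset A$.

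\emph{Step 3: invariance.} Now choose a subtorus $L$ of largest dimension such that $y+L\subset A$ for some $y\in\cG$. It is non-trivial by Step 2. Suppose that its stabiliser has infinite index in $\Z^r$. The stabiliser then lies in a hyperplane. Apply Lemma \ref{DESCENT}, with $k\geq2$, to $y$ and to large cubes centred at $0$ in a different hyperplane. A coset of the stabiliser has only $O(R^{r-2})$ points near such a cube. So we can find $n_k$ such that $\alpha^{n_k}y\in\cG_k(k)$ and the subtori $\alpha^{n_k}L$ are distinct.

Along a subsequence, $\alpha^{n_k}y\to y'\in\cG$, and $\alpha^{n_k}L$ tends to a closed subgroup $L'$ in the Hausdorff metric. Thus $y'+L'\subset A$. A character which is trivial on $L'$ is trivial on $\alpha^{n_k}L$ for large $k$. As the annihilator of $L'$ is finitely generated, $L'$ contains infinitely many of these subtori. Hence $\dim L'>\dim L$, a contradiction.

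So the stabiliser has finite index, and it generates $K$. The rational subspace defining $L$ is therefore a $K$-subspace, and $L$ is invariant.
\end{proof}

\begin{lma}\label{DENSE}
Every tame point of $Y$ has a dense orbit.
\end{lma}

\begin{proof}
We use induction on $\dim Y$. By Lemma \ref{DESCENT}, the orbit closure $A$ meets $\cG$. Take $y$ and $L$ from Lemma \ref{COSET}. If $L=Y$ we are done. Otherwise, the cosets of $L$ contained in $A$ form a closed invariant subset of $Y/L$. It contains the image of $y$, which is tame. By induction it is all of $Y/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{POWERS}]
Take $Y=X^M$ and suppose that the conclusion fails. Then, for every $k$ and $c>0$, there are arbitrarily large $R$ and points $x\in A$ with
\begin{equation}\label{shallow}
\|\pi_i(\alpha^nx)\|>e^{-cR}\qquad(i\leq k,\ |n|\leq R).
\end{equation}
Fix $k$. Consider a grid of $r$-dimensional cubes of side $R/B$ inside the ball $\{|t|\leq R/2\}$. Call a cube bad if it is within $2R/B$ of an obstacle of some $\pi_ix$, $i\leq k$, of size at least $\eta_kR/B$.

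Let $\eta>0$ be small. As in \eqref{loss}, the obstacles of size less than $\eta R$ make a proportion $O_k(\eta^{1/2}+B^{-1/2})$ of the cubes bad. By Lemma \ref{COUNT}, only $O_k(\eta^{-3/2})$ larger obstacles meet $\{|t|\leq R\}$. By \eqref{shallow}, the intersection of each of their regions with this ball has inradius $O(cR)$. Being convex, it lies in a slab of width $O(cR)$. So these obstacles make a proportion $O_k(\eta^{-3/2}(c+1/B))$ of the cubes bad.

Choose $\eta$, then $B$, then $c$, so that some cube is not bad. A face of this cube satisfies \eqref{hyp} with $y=y'=x$ and side $R/B$. Hence $A$ meets $\cG_k(R/B)$. Since $k$ and $R/B$ can be arbitrarily large, $A$ meets $\cG$. Lemma \ref{DENSE} gives $A=Y$, a contradiction.
\end{proof}

\section{A Ramsey argument for abelian groups}\label{ABEL}

Suppose that a large set has no $\epsilon$-dense image. By Theorem \ref{POWERS}, each tuple of its points nearly satisfies a linear relation somewhere in every large ball of times. Ramsey's theorem lets us attribute all these relations to a single pair of points. This will contradict Lemma \ref{COUNT}.

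\begin{lma}\label{ABELIAN}
The action $\alpha$ is uniformly Glasner.
\end{lma}

\begin{proof}
Fix $\epsilon>0$, and choose $M$ such that $X$ has an $\epsilon$-dense subset with $M$ elements. Let $A\subset X^M$ consist of the tuples which have no $\epsilon$-dense image. It is closed, invariant and proper. Take $\pi_1,\dots,\pi_k$ and $c$ from Theorem \ref{POWERS}. Each $\pi_i$ is non-zero on some coordinate $j(i)$. Its restriction to this coordinate has finite kernel, by irreducibility. Let the integer $q\geq1$ annihilate all these kernels.

Let $B$ be a large constant. Suppose that $S\subset X$ is a finite set which has no $\epsilon$-dense image, and that $\#S$ is large in terms of $B$. Let $R$ be large in terms of $B$ and $S$. The implied constants below do not depend on $B$, $S$ or $R$.

\emph{Step 1: reduction to one pair.} Let $\mathcal F$ consist of the ball of radius $R$ about $0$ and of $O(B^r)$ balls of radius $R/B$ whose centres are lattice points forming an $R/B$-net of $\{|t|\leq5R\}$. In each ball of $\mathcal F$, of radius $\rho$ say, fix a $c'\rho$-net of $O(1)$ lattice points. Here $c'>0$ is a small constant.

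Order $S$. Every increasing $M$-tuple $x$ lies in $A$. For each ball, apply Theorem \ref{POWERS} to the image of $x$ under its centre, and round the resulting time to the net. This gives an index $i$ and a net point $n$ with $\|\pi_i(\alpha^nx)\|\leq e^{-c\rho/2}$. Colour $x$ by the list of these pairs $(i,n)$. The number of colours is bounded in terms of $B$.

By Ramsey's theorem, $S$ has a homogeneous subset of size $2M+q^d+1$. Discard its first $M$ and last $M$ elements. Among the others there are $y,y'$ with $z=q(y-y')\neq0$. For any $j$, we can put $y$ and $y'$ in position $j$ of two increasing tuples which agree elsewhere. Take $j=j(i)$ and subtract. We conclude that every ball of $\mathcal F$, of radius $\rho$, contains a lattice point $n$ with
\begin{equation}\label{deep}
\|\alpha^nz\|\leq e^{-c\rho/3}.
\end{equation}

\emph{Step 2: a large face.} For the largest ball, \eqref{deep} gives a lift $w_0$ of $z$ and a lattice point $t_0$ with $|t_0|\leq R$ and $|\theta(t_0)w_0|\leq e^{-cR/3}$. Put
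\[
\rho_0=\min_\chi\big(h_\chi(w_0)-\chi(t_0)\big),
\]
and let $\chi$ attain the minimum. Then $\rho_0\gg R$. Since $|w_0|\geq\|z\|$ and $R$ is large in terms of $S$, we also have $\rho_0\leq2R$. The point $t_1=t_0+\rho_0u_\chi$ satisfies
\[
h_\chi(w_0)=\chi(t_1),\qquad h_{\chi'}(w_0)\geq\chi'(t_1)+\kappa\rho_0\quad(\chi'\neq\chi).
\]

Consider the disc of radius $\kappa\rho_0/4$ about $t_1$ in $t_1+\ker\chi$. It contains $\gg B^{r-1}$ points $t$ which are $10R/B$-separated. For each of them, choose a lattice point $n$ within $2R/B$ of $t+3(R/B)u_\chi$ which satisfies \eqref{deep} with $\rho=R/B$. These $n$ are $R/B$-separated, and $R/B\leq\chi(n-t_1)\leq5R/B$. If $B$ is large, then $u=\theta(n)w_0$ satisfies
\[
1<|u|\leq e^{O(R/B)},\qquad|u_\sigma|\leq e^{-c''R}\quad(\sigma\notin\chi),
\]
with $c''>0$ independent of $B$.

\emph{Step 3: too many obstacles.} For each of these $n$, \eqref{deep} gives an obstacle $w$ of $z$ such that $u'=\theta(n)w$ has $|u'|\leq e^{-cR/(3B)}$. Its size is $\gg R/B$. As $u-u'$ is a non-zero element of $\mathcal O_K$, for each $\sigma\notin\chi$ we have
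\[
1\leq\Nm(u-u')\leq e^{O(R/B)}\max\big(|u'_\sigma|,e^{-c''R}\big).
\]
For large $B$ this forces $e^{-O(R/B)}\leq|u'_\sigma|<1$.

Suppose that two of our times $n,n'$ give the same $w$. Then $|\chi_\sigma(n-n')|\ll R/B$ for $\sigma\notin\chi$. The same bound holds for $\sigma\in\chi$ by construction. Hence $|n-n'|\ll R/B$, and each $w$ arises from $O(1)$ times.

We have found $\gg B^{r-1}\geq B^2$ obstacles of size $\gg R/B$ meeting a ball of radius $5R$. Lemma \ref{COUNT} allows only $O(B^{3/2})$. This is a contradiction when $B$ is large.
\end{proof}

\section{Non-abelian groups and the final step}

We use the following qualitative consequence of the main theorem of \cite{HS}.

\begin{thm}[He and de Saxc\'e]\label{HDS}
Let $\mu$ be a finitely supported probability measure on $GL_d(\Z)$. Suppose that its support generates a group whose Zariski closure $\mathbf S$ is connected and semisimple. Let $V_0\subset\R^d$ be the space of vectors with bounded $\mathbf S(\R)$-orbit. For $0\neq\xi\in\Z^d$, put
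\[
W_\xi=\{v\in\R^d:\langle\xi,gv\rangle=0\text{ for all }g\in\mathbf S(\R)\}.
\]
For every such $\xi$ and every $t>0$ there is an integer $q\geq1$ such that
\[
\limsup_{n\to\infty}\Big|\int e(\langle\xi,gz\rangle)\,d\mu^{*n}(g)\Big|\leq t
\]
for all $z\in\T^d$ outside $Z_q+W_\xi$. Here $Z_q$ is the image in $\T^d$ of $q^{-1}\Z^d+\{v\in V_0:|v|\leq q\}$.
\end{thm}

\begin{lma}\label{NONAB}
If $\Gamma$ satisfies \textup{(B)} and is not virtually abelian, then it is uniformly Glasner.
\end{lma}

\begin{proof}
Passing to a subgroup of finite index, assume that the Zariski closure $\mathbf G$ of $\Gamma$ is connected and that $\Gamma\subset\mathbf G(\R)^\circ$. By irreducibility, $\mathbf G$ is reductive. So $\mathbf S=[\mathbf G,\mathbf G]$ is a non-trivial connected semisimple $\Q$-group. The group $[\Gamma,\Gamma]$ is Zariski dense in $\mathbf S$, and it contains a finitely generated Zariski dense subgroup \cite[Theorem 3]{T72}. Let $\mu$ be uniform on a finite symmetric generating set of this subgroup.

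The space $V_0$ is $\mathbf G(\R)$-invariant, since $\mathbf S$ is normal. It is proper, since $\mathbf S(\R)$ contains an infinite discrete group. By irreducibility, $V_0\cap\Q^d=0$.

Fix $\epsilon>0$. There are a finite set $\Xi\subset\Z^d\setminus\{0\}$ and $t>0$ such that every probability measure $\nu$ with $\sum_{\xi\in\Xi}|\hat\nu(\xi)|^2<2t\#\Xi$ has $\epsilon$-dense support. Take $q$ from Theorem \ref{HDS}, common to all $\xi\in\Xi$, and fix an integer $M>1/t$.

\emph{Step 1.} Suppose that $y_i-y_j\notin Z_q+W_\xi$ for all distinct $i,j\leq M$ and all $\xi\in\Xi$. Expanding the square, we have for large $n$
\[
\int\Big|\frac1M\sum_{i=1}^Me(\langle\xi,gy_i\rangle)\Big|^2d\mu^{*n}(g)<2t\qquad(\xi\in\Xi).
\]
Hence $\{y_1,\dots,y_M\}$ has an $\epsilon$-dense image.

\emph{Step 2.} We remove the subspaces $W_\xi$ from this criterion. Each $W_\xi$ is proper, rational and $\mathbf S$-invariant, and $\bigcap_{g\in\Gamma}g^{-1}W_\xi=0$. So the condition $\bigcap_{i=1}^dg_i^{-1}W_\xi=0$ defines a non-empty Zariski open subset of $\mathbf G^d$. As $\mathbf G$ is connected, we can choose $g_1,\dots,g_m\in\Gamma$, with $m>dM^2\#\Xi$, such that any $d$ of them satisfy this condition for every $\xi\in\Xi$.

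Suppose that $g_iz\in Z_q+W_\xi$ for all $i$ in a set $I$ of $d$ indices. The map
\[
\R^d\to\bigoplus_{i\in I}\R^d/g_i^{-1}W_\xi
\]
is injective, rational and $\mathbf S$-equivariant. By semisimplicity it has a rational $\mathbf S$-equivariant left inverse. The image of a lift of $z$ is the sum of a rational vector of bounded denominator and a bounded vector whose $\mathbf S(\R)$-orbit is bounded. Applying the left inverse gives $z\in Z_{q'}$, for an integer $q'$ independent of $z$, $I$ and $\xi$.

Consequently, if $y_i-y_j\notin Z_{q'}$ for all distinct $i,j\leq M$, then one of $g_1,\dots,g_m$ carries these points to a configuration as in Step 1. So they have an $\epsilon$-dense image.

\emph{Step 3.} Let $S\subset\T^d$ be sufficiently large. By Ramsey's theorem, either Step 2 applies to $M$ of its points, or $S$ has a large subset with all differences in $Z_{q'}$. In the second case, the pigeonhole principle gives many distinct points $y+v_i\in S$ with $v_i\in V_0$.

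Decompose $V_0$ into irreducible $\mathbf G(\R)^\circ$-modules. By Ramsey's theorem again, there are one summand $U$ and $M$ of the $v_i$ whose $U$-components are distinct. On $U$, the group $\mathbf S(\R)^\circ$ acts through a compact group, and the centre acts through a copy of $\R^*$ or $\C^*$, by Schur's lemma. Thus $\Gamma$ acts on $U$ by similarities of some Euclidean norm. By (B), some element has ratio greater than $1$. A high power $g$ of it satisfies $|g(v_i-v_j)|>q'$ for $i\neq j$. Since $V_0\cap\Q^d=0$, these differences lie outside $Z_{q'}$. So Step 2 applies to $M$ points of $gS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate.

Assume (3). If a subgroup of finite index preserved a non-trivial proper subtorus, then the finitely many $\Gamma$-images of this subtorus would form an infinite proper closed invariant set. If $v\neq0$ had a bounded orbit, then so would the closure of the orbit of a short segment $[0,tv]$. Suppose finally that $\Gamma$ is virtually cyclic. As there are no bounded non-zero orbits, some hyperbolic matrix generates a subgroup of finite index. The $\Gamma$-orbit of a non-zero homoclinic point of this matrix, together with $0$, is closed and countably infinite. This contradicts (3). Thus (4) holds.

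Assume (4). If $\Gamma$ is not virtually abelian, then Lemma \ref{NONAB} gives (1). Otherwise, an abelian subgroup of finite index consists of units of a number field, by irreducibility. So $\Gamma$ is virtually $\Z^r$. Here $r\geq2$ by (B), and $r\neq2$ by hypothesis. Lemma \ref{ABELIAN} gives (1).
\end{proof}

\end{document}
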